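\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\title[An explicit shift for large planar shocks]{An explicit shift for the $L^2$-contraction of large planar viscous shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Vasseur and Wang proved that small $L^2$-perturbations of a planar viscous shock $U$ of a scalar conservation law contract, whatever the strength of the shock, up to a shift depending on time and space. Their shift solves a nonlocal nonlinear parabolic equation, and most of their proof is the global analysis of that equation. We give a short proof of their theorem in which the shift is given by a formula. The $L^2$ norm with weight $(1+\lambda|U'|)^{-1}$ satisfies an energy identity in which the diffusion grows with $\lambda$ and the bad quadratic term does not. This weighted norm is exactly the unweighted distance to an inhomogeneously shifted shock. All constants are independent of the $L^\infty$ norm of the initial data.
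\end{abstract}

\maketitle

\section{Introduction and Main results}

This paper concerns the scalar viscous conservation law
\begin{equation}\label{eq}
\pa_tu+\dv A(u)=\Delta u,\qquad u(0,x)=u_0(x),
\end{equation}
on the cylinder $\Omega:=\R\times\T^{N-1}$, where $N\ge2$, $\T=\R/\mathbb Z$ and $x=(x_1,x')$. The flux $A=(A_1,\dots,A_N)$ is smooth, with $A_1''>0$ and no growth condition. Given $u_->u_+$ with $A_1(u_-)=A_1(u_+)$, we fix a stationary planar shock $U(x_1)$, that is, a solution of
\begin{equation}\label{shock}
U''=(A_1(U))',\qquad U(\pm\infty)=u_\pm .
\end{equation}
A moving shock reduces to this case by a change of frame.

The stability theory of such profiles starts with Il'in and Oleinik \cite{IO} in one dimension. Sattinger \cite{Sa} treated exponentially localized perturbations, Matsumura and Nishihara \cite{MN} developed weighted energy estimates for the anti-derivative, and Freist\"uhler and Serre \cite{FS} proved $L^1$-stability. In several dimensions, Goodman \cite{Go} handled weak shocks by letting the position of the front vary in the transverse directions, and Hoff and Zumbrun \cite{HZ} reached large shocks through pointwise bounds on the Green function.

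The relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di} works directly with $L^2$-perturbations. It gives contraction up to a shift $X(t)$ for inviscid scalar shocks (Leger \cite{Le}), and for viscous shocks when the flux is close to that of Burgers (Kang and Vasseur \cite{KV1}; see \cite{KO1} for several dimensions). For a general convex flux this contraction can fail \cite{KV1}, and two remedies are known. One is to put a weight in the relative entropy, as in the method of $a$-contraction \cite{KV2}. This covers weak shocks \cite{Ka,KO2}. Vasseur, Wang and Zhang \cite{VWZ} extended it to small $H^1$-perturbations of large one-dimensional shocks for the fluxes $u^p$, $2\le p\le4$, while Blochas and Cheng \cite{BC} showed that, for rapidly growing fluxes, no weight of fixed shape works for all strengths. The other remedy, due to Kang, Vasseur and Wang \cite{KVW}, is to let the shift depend on $x$. It covers every convex flux and every strength, at the price of solving a nonlocal viscous Hamilton--Jacobi equation for the shift globally in time. We know of no other proof of their result.

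We show here that the second remedy follows from the first, with a weight for which the energy estimate is elementary. The following statement contains \cite[Theorem 1.1]{KVW}.

\begin{theorem}\label{main}
Let $U$ be a planar shock \eqref{shock} and let $t_0>0$. There is $\delta_0>0$, depending only on $A,U,N,t_0$, with the following property. If $u_0\in L^\infty(\Omega)$ and $\delta:=\|u_0-U\|_{L^2(\Omega)}<\delta_0$, then there is a shift $Y(t,x)$, with $Y(0,\cdot)=0$, such that the solution $u$ of \eqref{eq} satisfies
\begin{equation}\label{bound}
\int_\Omega|u(t,x)-U(x_1+Y(t,x))|^2dx\le C\delta^2\qquad\text{for all }t>0,
\end{equation}
and the left-hand side is non-increasing for $t\ge t_0$. The equation
\begin{equation}\label{mt}
m(t)=\frac{\int_\Omega|U'(x_1+m(t))|\,Y(t,x)\,dx}{\int_\Omega|U'(x_1+m(t))|\,dx}
\end{equation}
has a unique solution $m(t)$, and for every $s\ge0$,
\begin{equation}\label{Yest}
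\begin{aligned}
&\big\|\sqrt{|U'(\cdot+m)|}\,(Y-m)\big\|_{L^\infty(0,\infty;L^2(\Omega))}
+\big\|\sqrt{|U'(\cdot+m)|}\,\nabla Y\big\|_{L^2((0,\infty)\times\Omega)}\le C\delta,\\
&\|\nabla Y\|_{L^\infty(0,\infty;L^2(\Omega))}+\|\Delta Y\|_{L^2((0,\infty)\times\Omega)}\le C\delta,\\
&\|\nabla Y\|_{L^\infty(0,\infty;H^s(\Omega))}+\|\Delta Y\|_{L^2(0,\infty;H^s(\Omega))}\le C(t_0,s)\delta .
\end{aligned}
\end{equation}
Finally,
\begin{equation}\label{limit}
\lim_{t\to\infty}\int_\Omega|U(x_1+Y(t,x))-U(x_1+m(t))|^2dx=0 .
\end{equation}
The constant $C$ depends only on $A,U,N$, and no constant depends on $\|u_0\|_{L^\infty}$.
\end{theorem}

\begin{remark}\label{rem:idea}
The proof rests on two observations. Let $v$ be the perturbation of $U$, and set $\rho=1+\lambda|U'|$ and $\psi=v/\rho$. In the time derivative of $\frac12\int v^2/\rho$, the diffusion and the flux contribute, to second order, exactly
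\[
-\int_\Omega(1+\lambda|U'|)|\nabla\psi|^2dx+\frac12\int_\Omega A_1''(U)|U'|\psi^2dx .
\]
Only the good term contains $\lambda$. For $\lambda$ large, a Poincar\'e inequality with any constant therefore absorbs the bad term, once an ordinary shift $X(t)$ controls the mean of $\psi$. Secondly, we define $Y$ pointwise by
\begin{equation}\label{formula}
u-U(x_1+Y)=\frac{u-U(x_1+X(t))}{\sqrt{1+\lambda(t)|U'(x_1+X(t))|}} .
\end{equation}
Then the weighted norm is the quantity in \eqref{bound}. Moreover $Y-X$ is a smooth function of $\lambda$, $U$ and $v$, so \eqref{Yest} reduces to the usual energy estimates for $v$. Our shift differs from that of \cite{KVW}, and no partial differential equation has to be solved for it.
\end{remark}

\begin{remark}\label{rem:Hs}
If $u_0-U$ is small in $H^s(\Omega)$ for some $s>N/2$, the same construction works with $t_0=0$. The left-hand side of \eqref{bound} is then non-increasing on $[0,\infty)$, and so is bounded by $\|u_0-U\|_{L^2}^2$. The conclusions \eqref{mt}--\eqref{limit} hold for this $s$, with $\delta=\|u_0-U\|_{H^s}$. This recovers the corresponding remark of \cite{KVW}. We do not revisit the second theorem of that paper, on data of the special form $U(x_1+Y_0)$.
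\end{remark}

\begin{remark}
The combination of a weight, a shift ODE and a Poincar\'e inequality is the scheme of \cite{KV1,KV2}. The closest instance is \cite{VWZ}, where the Poincar\'e inequality is also applied to the product of the weight and the perturbation; the weight there is different, and a sign condition has to be checked for the given flux. Our weight interpolates between $1$ and the unbounded weight $1/|U'|$, which symmetrizes the linearized operator \cite{Sa} and underlies the weighted estimates on the shift in \cite{KVW}. To our knowledge, this choice and the formula \eqref{formula} are new. There is no conflict with \cite{BC}, since the shape of our weight depends on the shock.
\end{remark}

Section 2 collects the energy identity and the inequalities we need. Theorem \ref{main} is proved in Section 3, and Remark \ref{rem:Hs} in Section 4. The Appendix proves a short-time estimate, which removes the dependence on $\|u_0\|_{L^\infty}$.

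\section{Preliminaries}

Integrals without limits are over $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Unless stated otherwise, $C$ depends only on $A,U,N$.

We use the classical theory of \eqref{eq}, which comes from Duhamel's formula and the maximum principle (see \cite[Chapter V]{LSU}, \cite[Chapter 15]{Ta}). For $u_0\in L^\infty$ there is a unique bounded solution. It is smooth for $t>0$, and $\|u(t)\|_\infty$ is non-increasing. For $\tau>0$, the norm $\|u(t+\tau)\|_{W^{k,\infty}}$ is bounded in terms of $A,N,k,\tau$ and an upper bound for $\|u(t)\|_\infty$. If also $u_0-U\in L^2$, then $u-U\in C([0,\infty);L^2)\cap C^1((0,\infty);H^k)$ for every $k$. This justifies the integrations by parts below.

\subsection{Properties of the shock profile}
Set
\[
G(y):=A_1(u_\pm)-A_1(y),\qquad g:=|U'|,\qquad a:=A_1'(U).
\]
The function $G$ is positive exactly on $(u_+,u_-)$, and \eqref{shock} integrates to $U'=-G(U)$. Hence
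\begin{equation}\label{gprop}
g=G(U)>0,\qquad g'=ag,\qquad a'=-A_1''(U)g,\qquad |U^{(j)}|\le C(j)g\quad(j\ge1),
\end{equation}
and $\int g=u_--u_+$. By strict convexity the zeros $u_\pm$ of $G$ are simple, so there is $L>0$ with
\begin{equation}\label{tail}
U-u_+\le Lg\quad\text{for }x_1\ge0,\qquad u_--U\le Lg\quad\text{for }x_1\le0 .
\end{equation}

\subsection{Weighted relative entropy}
Given functions $X(t)$ and $\lambda(t)\ge0$, we write
\begin{equation}\label{notation}
v(t,x):=u(t,x_1-X(t),x')-U(x_1),\qquad \rho:=1+\lambda g,\qquad \psi:=\frac v\rho,\qquad E:=\int\frac{v^2}{\rho}.
\end{equation}
By \eqref{eq} and \eqref{shock},
\begin{equation}\label{veq}
\pa_tv+\dot X(\pa_1v-g)+\dv\big(A(U+v)-A(U)\big)=\Delta v .
\end{equation}

\begin{lemma}\label{lem:id}
On an open time interval where $X$ and $\lambda$ are $C^1$,
\begin{equation}\label{id}
\frac12\dot E+\int\rho|\nabla\psi|^2+\frac{\dot\lambda}2\int g\psi^2-\dot X\int g\psi=\frac12\int A_1''(U)g\psi^2+R .
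\end{equation}
If $\lambda\le\Lambda$ and $\|v\|_\infty\le1$, the remainder satisfies $|R|\le C(\Lambda)\big(\|v\|_\infty+|\dot X|\big)\int g\psi^2$.
\end{lemma}

\begin{proof}
We have $\frac12\dot E=\int\psi\,\pa_tv-\frac{\dot\lambda}2\int g\psi^2$, and \eqref{veq} gives
\[
\int\psi\,\pa_tv=\dot X\int g\psi-\dot X\int\psi\,\pa_1v-\sum_{i=1}^N\int\pa_i\psi\,\big(\pa_iv-A_i(U+v)+A_i(U)\big).
\]
Since $v=\rho\psi$ and $\pa_1\rho=\lambda ag$, we have $\int\psi\,\pa_1v=\frac\lambda2\int ag\psi^2$.

Let $i\ge2$. As $U$ and $\rho$ do not depend on $x_i$, the product $\pa_i\psi\,(A_i(U+\rho\psi)-A_i(U))$ is the $x_i$-derivative of a periodic function. Thus the $i$-th integral in the sum equals $\int\rho|\pa_i\psi|^2$.

For $i=1$, write $A_1(U+v)-A_1(U)=av+A_1(U+v|U)$, where $A_1(\cdot|\cdot)$ is the relative flux. The key cancellation is
\[
\pa_1v-av=\rho\,\pa_1\psi+\lambda ag\psi-a(1+\lambda g)\psi=\rho\,\pa_1\psi-a\psi .
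\]
It gives
\[
\int\pa_1\psi\,(\pa_1v-av)=\int\rho|\pa_1\psi|^2+\frac12\int a'\psi^2=\int\rho|\pa_1\psi|^2-\frac12\int A_1''(U)g\psi^2 .
\]
This proves \eqref{id} with
\[
R=\int\pa_1\psi\,A_1(U+v|U)-\frac{\lambda\dot X}2\int ag\psi^2 .
\]
To bound the first integral, let $H(y,z):=\int_0^zA_1\big(y+(1+\lambda G(y))\sigma\,\big|\,y\big)\,d\sigma$. By Taylor's formula the integrand is $\sigma^2$ times a smooth function of $(\lambda,y,\sigma)$. Hence $|\pa_yH|\le C(\Lambda)|z|^3$ for $y\in[u_+,u_-]$ and $|z|\le1$. Since $\int\pa_1[H(U,\psi)]=0$, the first integral equals $\int g\,\pa_yH(U,\psi)$. We conclude using $|\psi|\le|v|$.
\end{proof}

\subsection{Useful inequalities}
The first is a Poincar\'e inequality, obtained in the usual way from Hardy's inequality. The value of its constant plays no role.

\begin{lemma}\label{lem:P}
There is $P>0$ such that every $f\in W^{1,\infty}(\Omega)$ satisfies
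\[
\int gf^2\le P\Big[\int g|\nabla f|^2+\Big(\int gf\Big)^2\Big].
\]
\end{lemma}

\begin{proof}
Let $\bar f(x_1)$ be the mean of $f$ over $\T^{N-1}$, and let $h:=\bar f-\bar f(0)$. An integration by parts and \eqref{tail} give
\[
\int_0^\infty gh^2=2\int_0^\infty(U-u_+)hh'\le2L\Big(\int_0^\infty gh^2\Big)^{1/2}\Big(\int_0^\infty g|h'|^2\Big)^{1/2},
\]
and likewise on $(-\infty,0)$. So $\int gh^2\le4L^2\int g|\pa_1f|^2$. The Poincar\'e inequality on the torus gives $\int g(f-\bar f)^2\le C\int g|\nabla f|^2$. Since the mean minimizes the quadratic deviation,
\[
\int gf^2-\frac{(\int gf)^2}{\int g}\le\int g\big(f-\bar f(0)\big)^2\le C\int g|\nabla f|^2 .\qedhere
\]
\end{proof}

The second is the chain rule. For $k\ge1$ we set
\[
D_k:=\int gv^2+\sum_{j=1}^k\|\nabla^jv\|_2^2 .
\]

\begin{lemma}\label{lem:chain}
Let $\Phi$ be smooth on $[u_+,u_-]\times[-r,r]$ with $\Phi(\cdot,0)=0$, and let $|v|\le r$. Then $\|\nabla^k[\Phi(U,v)]\|_2^2\le C D_k$, where $C$ depends also on $k$ and on bounds for $\|\Phi\|_{C^{k+1}}$ and $\|v\|_{W^{k-1,\infty}}$.
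\end{lemma}

\begin{proof}
Expand $\nabla^k[\Phi(U,v)]$. A term with no derivative of $v$ is $\pa_y^j\Phi(U,v)=O(|v|)$ times a nonempty product of derivatives of $U$, so it is $O(g|v|)$ by \eqref{gprop}. Any other term is some $\nabla^jv$, $1\le j\le k$, times bounded factors.
\end{proof}

The third is proved in the Appendix. If the constants were allowed to depend on $\|u_0\|_\infty$, it would follow at once from Gronwall's lemma and the classical theory.

\begin{lemma}\label{lem:short}
Let $u_0\in L^\infty(\Omega)$ and $\delta:=\|u_0-U\|_2\le1$. Then
\[
\|u(t)-U\|_2\le C_0\delta\quad(0\le t\le1),\qquad \|u(t)\|_{W^{k,\infty}}\le C(k,\tau)\quad(t\ge\tau>0),
\]
with constants independent of $u_0$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

We may assume $t_0\le1$, since a shift that works for $t_0=1$ works for all larger $t_0$.

\subsection{A priori estimate on the weighted norm}\label{sec:apriori}
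Let $B:=\frac12\max_{[u_+,u_-]}A_1''$ and $\Lambda:=P(B+2)$, and define
\begin{equation}\label{lambda}
\lambda(t):=\Lambda\big(1-e^{-2(t-t_0)_+/P}\big),\qquad\text{so that}\qquad\frac{\dot\lambda}2+\frac\lambda P=B+2\quad\text{for }t>t_0 .
\end{equation}
With the notation \eqref{notation}, we define $X$ by
\begin{equation}\label{X}
\dot X=-\lambda\int g\psi,\qquad X(0)=0 .
\end{equation}
The right-hand side equals $\lambda\int Ug/\rho-\lambda\int(g/\rho)(t,x_1+X)\,u(t,x)\,dx$. It is bounded, continuous and Lipschitz in $X$, because $u$ is bounded and $g,g'$ are integrable. Hence \eqref{X} has a unique global $C^1$ solution. Both $\lambda$ and $X$ vanish on $[0,t_0]$, and
\begin{equation}\label{Xdot}
|\dot X|\le C\|v\|_\infty,\qquad|\dot X|^2\le CD_1 .
\end{equation}

\begin{proposition}\label{prop:apriori}
There are $\eps_0\in(0,1]$ and $c>0$, depending only on $A,U,N$, such that whenever $\|v(t)\|_\infty\le\eps_0$,
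\[
\dot E+cD_1\le0\quad\text{if }t>t_0,\qquad\qquad\dot E+D_1\le CE\quad\text{if }0<t<t_0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:id} and \eqref{Xdot}, for $\eps_0$ small the right-hand side of \eqref{id} is at most $(B+1)\int g\psi^2$. For $t<t_0$ we have $\rho=1$, $\psi=v$ and $\dot\lambda=\dot X=0$, and the second inequality follows. For $t>t_0$, by \eqref{X}, Lemma \ref{lem:P} and \eqref{lambda}, the left-hand side of \eqref{id} is
\begin{multline*}
\frac12\dot E+\int|\nabla\psi|^2+\lambda\Big[\int g|\nabla\psi|^2+\Big(\int g\psi\Big)^2\Big]+\frac{\dot\lambda}2\int g\psi^2\\
\ge\frac12\dot E+\int|\nabla\psi|^2+(B+2)\int g\psi^2 .
\end{multline*}
Thus $\frac12\dot E+\int(|\nabla\psi|^2+g\psi^2)\le0$. The last integral controls $D_1$, since $v=\rho\psi$ and $|\nabla v|\le C(|\nabla\psi|+g|\psi|)$.
\end{proof}

\subsection{Construction of the shift $Y$}\label{sec:shift}
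We now solve \eqref{formula}. Although $U^{-1}$ is singular at $u_\pm$, the correction that we add to $U$ is a small multiple of $g$, and this cancels the singularity.

\begin{lemma}\label{lem:F}
There are $r>0$ and a smooth function $F$ on $[0,\Lambda]\times[u_+,u_-]\times[-r,r]$, with $F(\lambda,y,0)=0$, such that
\[
U\big(x_1+\lambda F(\lambda,U(x_1),z)\big)=U(x_1)+z-\frac z{\sqrt{1+\lambda g(x_1)}}
\]
for all $x_1\in\R$, $\lambda\in[0,\Lambda]$ and $|z|\le r$.
\end{lemma}

\begin{proof}
The smooth function $K(y,\sigma):=1+\sigma\int_0^1G'(y+\theta\sigma G(y))\,d\theta$ satisfies
\[
G(y+\sigma G(y))=G(y)K(y,\sigma).
\]
Choose $r$ so that $K\ge\frac12$ for $y\in[u_+,u_-]$ and $|\sigma|\le\Lambda r$. For $y=U(x_1)$ and such $\sigma$, the point $y+\sigma G(y)$ lies in $\{G>0\}=(u_+,u_-)$. Since $(U^{-1})'=-1/G$,
\[
U^{-1}(y+\sigma G(y))-x_1=-\sigma\int_0^1\frac{d\theta}{K(y,\theta\sigma)} .
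\]
Now let $\rho=1+\lambda G(y)$ and $\sigma=\lambda z/(\rho+\sqrt\rho)$, so that $\sigma G(y)=z-z/\sqrt\rho$. It suffices to take
\[
F(\lambda,y,z):=-\frac z{\rho+\sqrt\rho}\int_0^1\frac{d\theta}{K(y,\theta\sigma)} .\qedhere
\]
\end{proof}

We set $Y=0$ for $t\le t_0$. For $t>t_0$, provided $\|v(t)\|_\infty\le r$, we set
\begin{equation}\label{Y}
Y(t,x):=X(t)+Z(t,x_1+X(t),x'),\qquad Z:=\lambda F(\lambda,U,v).
\end{equation}
By Lemma \ref{lem:F}, $u(t,x)-U(x_1+Y(t,x))$ is the value of $v/\sqrt\rho$ at $(t,x_1+X(t),x')$. This is \eqref{formula}, and it gives
\begin{equation}\label{same}
\int|u(t,x)-U(x_1+Y(t,x))|^2dx=E(t).
\end{equation}
We decrease $\eps_0$, still depending only on $A,U,N$, so that $\eps_0\le r$ and
\begin{equation}\label{half}
\|v(t)\|_{W^{1,\infty}}\le\eps_0\quad\Longrightarrow\quad|Y-X|+|\nabla Y|\le\tfrac12 .
\end{equation}

\subsection{Global-in-time contraction}\label{sec:global}
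For $t\ge t_0/2$, Lemma \ref{lem:short} gives $\|v(t)\|_{W^{k,\infty}}\le C(k,t_0)$, whatever the value of $X(t)$. Mollifying at a scale $h\in(0,1]$ shows that
\[
\|v\|_{W^{1,\infty}}\le Ch\|v\|_{W^{2,\infty}}+Ch^{-1-N/2}\|v\|_2 .
\]
Hence there is $\delta_1=\delta_1(t_0)>0$ such that, for $t\ge t_0/2$, the bound $\|v(t)\|_2\le\delta_1$ implies $\|v(t)\|_{W^{1,\infty}}\le\eps_0$.

Let $C_1:=C_0(1+\Lambda\|g\|_\infty)^{1/2}$ and $\delta_0:=\min\{1,\delta_1/C_1\}$. On $[0,t_0]$ we have $\|v\|_2\le C_0\delta<\delta_1$ by Lemma \ref{lem:short}. For $t\ge t_0$, as long as $\|v\|_2\le\delta_1$, Proposition \ref{prop:apriori} shows that $E$ is non-increasing, whence
\[
\|v(t)\|_2^2\le(1+\Lambda\|g\|_\infty)E(t_0)\le C_1^2\delta^2<\delta_1^2 .
\]
By continuity this holds for all $t\ge t_0$. Integrating the two inequalities of Proposition \ref{prop:apriori}, we obtain
\begin{equation}\label{basic}
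\sup_{t\ge t_0/2}\|v(t)\|_{W^{1,\infty}}\le\eps_0,\qquad\sup_{t\ge0}\|v(t)\|_2^2+\int_{t_0/2}^\infty D_1\,dt\le C\delta^2 .
\end{equation}
In particular $Y$ is defined for all times, and \eqref{same} yields \eqref{bound} and the monotonicity for $t\ge t_0$.

\subsection{Estimates on $Y$}\label{sec:est}
Here $K_k$ denotes constants that may depend also on $k$ and, only when $k\ge3$, on $t_0$. By \eqref{basic} and Lemma \ref{lem:short}, Lemma \ref{lem:chain} holds with such a constant for $t\ge t_0/2$.

Apply $\nabla^k$ to \eqref{veq} and multiply by $\nabla^kv$. The transport term drops out, and
\[
\frac12\frac d{dt}\|\nabla^kv\|_2^2+\|\nabla^{k+1}v\|_2^2\le\|\nabla^{k+1}v\|_2\big\|\nabla^k\big(A(U+v)-A(U)\big)\big\|_2+|\dot X|\,\|g^{(k)}\|_2\|\nabla^kv\|_2 .
\]
By Lemma \ref{lem:chain} and \eqref{Xdot}, it follows that
\begin{equation}\label{Dk}
\frac d{dt}\|\nabla^kv\|_2^2+D_{k+1}\le K_kD_k\qquad(k\ge1,\ t\ge t_0/2).
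\end{equation}
Let $\zeta(t):=\min\{t-t_0/2,1\}$. Then $\frac d{dt}(\zeta^k\|\nabla^kv\|_2^2)+\zeta^kD_{k+1}\le K_k\zeta^{k-1}D_k$. Induction on $k$, starting from \eqref{basic}, gives
\begin{equation}\label{high}
\sup_{t\ge t_0/2}\zeta^k\|\nabla^kv\|_2^2+\int_{t_0/2}^\infty\zeta^kD_{k+1}\,dt\le K_k\delta^2 .
\end{equation}

On the other hand, \eqref{Y}, Lemma \ref{lem:chain} and the inequality $\lambda\le C\zeta$ show that
\begin{equation}\label{YD}
\|\nabla^kY(t)\|_2^2\le K_k\zeta^2D_k\qquad(k\ge1,\ t\ge t_0),
\end{equation}
while $Y=0$ for $t\le t_0$. Combining \eqref{YD} for $k=1,2$ with \eqref{basic} and with \eqref{high} for $k=1$, we get
\begin{equation}\label{low}
\sup_{t>0}\|\nabla Y\|_2^2+\int_0^\infty\big(\|\nabla Y\|_2^2+\|\nabla^2Y\|_2^2\big)\,dt\le C\delta^2 .
\end{equation}
This contains the second line of \eqref{Yest}. Since $\zeta\ge t_0/2$ for $t\ge t_0$, the third line follows from \eqref{high} and \eqref{YD} with all $k$.

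We turn to $m(t)$. After a translation, \eqref{mt} reads
\[
\int g(x_1)\big(Y(t,x_1-m,x')-m\big)\,dx=0 .
\]
By \eqref{half}, the derivative of the left-hand side in $m$ is at most $-\frac12\int g$. So there is a unique solution $m(t)$, and it is continuous in $t$. As $m$ is an average of $Y$, \eqref{half} also gives $|Y-m|\le1$. Lemma \ref{lem:P}, applied to $Y(t,x_1-m,x')-m$, yields
\begin{equation}\label{Ym}
\int g(x_1+m)|Y-m|^2dx\le P\int g(x_1+m)|\nabla Y|^2dx\le C\|\nabla Y\|_2^2 .
\end{equation}
Together with \eqref{low}, this proves the first line of \eqref{Yest}.

\subsection{Large-time behavior of $Y$}\label{sec:large}
Since $|g'|\le Cg$ and $|Y-m|\le1$, we have $|U(x_1+Y)-U(x_1+m)|\le Cg(x_1+m)|Y-m|$. By \eqref{Ym} and \eqref{YD}, the integral in \eqref{limit} is therefore at most $CD_1(t)$. Now \eqref{Dk} with $k=1$ and \eqref{basic} give, as $t\to\infty$,
\[
\|\nabla v(t)\|_2^2\le C\int_{t-1}^tD_1\,d\tau\longrightarrow0,
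\]
and hence
\[
\int gv^2\le C\sup_{x_1}\int_{\T^{N-1}}v^2dx'\le C\|v\|_2\|\pa_1v\|_2\longrightarrow0 .
\]
Thus $D_1(t)\to0$, which proves \eqref{limit} and completes the proof of Theorem \ref{main}.\qed

\section{Proof of Remark \ref{rem:Hs}}

Let $s>N/2$ and let $\delta:=\|u_0-U\|_{H^s}$ be small. We use two classical estimates (see \cite[Chapters 13 and 15]{Ta}). The first is the composition bound $\|\Phi(U,f)\|_{H^\ell}\le C\|f\|_{H^\ell}$, valid for $\ell\ge0$ and smooth $\Phi$ with $\Phi(\cdot,0)=0$, where $C$ depends on $\ell$, $\Phi$ and $\|f\|_\infty$. The second is its consequence through Duhamel's formula,
\[
\|u(t)-U\|_{H^{s+j}}\le Ct^{-j/2}\delta\qquad(j=0,1,2,\quad0<t\le1).
\]
In this section constants may depend on $s$.

Define $\lambda$, $X$ and $Y$ by \eqref{lambda}, \eqref{X} and \eqref{Y} with $t_0=0$. On $(0,1]$ we have $|\dot X|\le C\|v\|_2\le C(\delta+|X|)$, so $|X|\le C\delta$, and $v$ obeys the same bounds as $u-U$. In particular $\|v\|_\infty\le\eps_0$. So $Y$ is well defined, and $E$ is non-increasing on $[0,1]$ by Proposition \ref{prop:apriori}. Since $\lambda\le Ct$,
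\[
\|Y-X\|_{H^{s+2}}\le Ct\|v\|_{H^{s+2}}\le C\delta\qquad(0<t\le1).
\]
This gives the bounds in \eqref{half} and all the required estimates on $(0,1]$. For $t\ge1$, Sections \ref{sec:global}--\ref{sec:large} apply with the times $t_0/2$ and $t_0$ replaced by $1/2$ and $1$. Finally, $E(0)=\|u_0-U\|_2^2$.\qed

\appendix
\section{Proof of Lemma \ref{lem:short}}

\subsection{The $L^\infty$ bound}
We apply Moser's iteration \cite{Mo} to $w:=\operatorname{dist}(u,[u_+,u_-])$, which satisfies
\[
w\le|u-U|\le w+(u_--u_+).
\]
For $p\ge2$, $w^p=\eta(u)$ is a convex entropy. Its flux, normalized to vanish on $[u_+,u_-]$, belongs to $W^{1,1}(\Omega)$, so its divergence has integral zero. Multiplying \eqref{eq} by $\eta'(u)$ therefore gives
\[
\frac d{dt}\int w^p+\frac{4(p-1)}p\int|\nabla w^{p/2}|^2=0 .
\]
In particular each $\|w(t)\|_p$ is non-increasing, and $\|w(t)\|_2\le\delta$. Let $\kappa:=N/(N-1)$. The embedding $H^1(\Omega)\subset L^{2\kappa}(\Omega)$ yields, for $0<h\le1$,
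\[
h\|w(t+h)\|_{\kappa p}^p\le\int_t^{t+h}\|w^{p/2}\|_{2\kappa}^2\le C\int_t^{t+h}\|w^{p/2}\|_{H^1}^2\le C\|w(t)\|_p^p ,
\]
with $C$ independent of $p$. For $\tau\le1$, we iterate with $p_j=2\kappa^j$ and $h_j=2^{-j-2}\tau$, $j\ge0$, to get
\[
\|w(\tau/2)\|_\infty\le\delta\prod_{j\ge0}(C/h_j)^{1/p_j}\le C(\tau).
\]
Thus $|u|\le C(\tau)$ for $t\ge\tau/2$, and the classical theory recalled in Section 2 gives the bound in $W^{k,\infty}$ for $t\ge\tau$.

\subsection{The $L^2$ bound}
Let $f:=u-U$. Set $\beta(z):=z^2/2$ for $|z|\le1$ and $\beta(z):=|z|-1/2$ otherwise. Multiplying \eqref{veq}, with $X=0$, by $\beta'(f)$ gives
\begin{align*}
\frac d{dt}\int\beta(f)&=\int_{\{|f|<1\}}\nabla f\cdot\big(A(U+f)-A(U)-\nabla f\big)\\
&\le\frac14\int_{\{|f|<1\}}|A(U+f)-A(U)|^2\le C\int\beta(f).
\end{align*}
Only the values of $A$ on $[u_+-1,u_-+1]$ enter here. Hence $\int\beta(f)\le C\delta^2$ for $t\le1$. Where $|f|\le2(u_--u_+)$ we have $f^2\le C\beta(f)$, and elsewhere $|f|\le2w$. Therefore
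\[
\|f(t)\|_2^2\le C\int\beta(f)+4\|w(t)\|_2^2\le C\delta^2\qquad(0\le t\le1),
\]
which completes the proof.\qed

\end{document}
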